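# Asymptotics of classical spin networks and rigidity of polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SU(2) spin networks with large colors on an arbitrary trivalent graph. We first extend the Ponzano–Regge formula to all such graphs: the amplitude is a rigidity determinant, and the phase counts the eigenvalues of a metric graph. We then remove every non-degeneracy hypothesis. This yields an expansion which is uniform across caustics, and two-sided bounds which show that spin networks detect infinitesimal flexibility.

## 1. Introduction

Let $\Gamma$ be a connected trivalent graph with $2N$ vertices and $3N$ edges, and let $c$ be an admissible coloring of its edges. Placing a unit invariant tensor at each vertex and contracting along the edges gives a real number $U(\Gamma,c)$, the unitary evaluation. We put $L_e=(c_e+1)/2$. For the tetrahedron, $U$ is a $6j$-symbol. Ponzano and Regge [PR] predicted, and Roberts [R] proved, that for large colors it is approximated by
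$$\pm\frac{1}{\sqrt{12\pi\,\mathrm{Vol}}}\cos\Big(\sum_e L_e\theta_e+\frac\pi4\Big),$$
where $\mathrm{Vol}$ and $\theta_e$ are the volume and the exterior dihedral angles of a non-flat Euclidean tetrahedron with edge lengths $L_e$.

For general graphs, Garoufalidis and van der Veen [GV] showed that $k\mapsto U(\Gamma,kc)$ has an asymptotic expansion, without identifying its terms. Costantino and Marché [CM] computed the leading term of the square $U(\Gamma,kc)^2$ under three hypotheses. The first is that all Euclidean configurations with lengths $c$ have non-flat triangles and are infinitesimally rigid. The second is that no two of them have a vanishing relative angle along an edge. The third prescribes the corank of a Hessian attached to each pair of them. They asked for a geometric interpretation of the leading terms and for a treatment of convex polyhedra.

Dowdall, Gomes and Hellmann [DGH] wrote the evaluation of a planar graph as a sum of cosines when the critical set is of Morse–Bott type, leaving the amplitudes and phase shifts as unevaluated Hessian determinants. Kamiński and Steinhaus [KS] evaluated these for the tetrahedron. Charles [Ch] showed that recoupling bases consist of Lagrangian states, estimated their transversal pairings, and deduced the $6j$ formula. Semiclassical arguments have also given a formula for the $9j$-symbol [HL] and a uniform one for the $6j$-symbol [LY].

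Our results, which hold for all graphs, fall into two groups. A bridge with positive color forces $U=0$, so we assume throughout that $\Gamma$ has no bridge.

### 1.1 The Ponzano–Regge formula for a trivalent graph

Let $V,E,H$ be the sets of vertices, edges and half-edges. We write $\bar h$ for the half-edge opposite to $h$, and we order the three half-edges $h_1,h_2,h_3$ at each vertex. Set
$$\mathcal H=\Big\{\zeta\in(\mathbb R^3)^H:\ \zeta_{\bar h}=-\zeta_h,\ \ \sum_{h\in v}\zeta_h=0\ \text{ for all }v\Big\}=H_1(\Gamma;\mathbb R^3).$$
Thus $\zeta$ assigns a triangle to each vertex. For planar $\Gamma$ it is a polyhedron dual to $\Gamma$, possibly self-intersecting. The vectors $p_1,\dots,p_{N+1}$ carried by the edges outside a spanning tree are coordinates on $\mathcal H$. They define a Lebesgue measure which does not depend on the tree.

A *configuration* is an SO(3)-orbit of elements of $\mathcal H$ with no flat triangle. Configurations form an orientable manifold $X$ of dimension $3N$. It carries the quotient volume $\nu$, where SO(3) has volume $8\pi^2$. The lengths $\ell_e=|\zeta_h|$ define a proper map $\ell:X\to\mathcal C$, where $\mathcal C\subset\mathbb R^E$ is the cone of strict triangle inequalities.

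Let $P_h=\zeta_h/\ell_h$, and let $n_v$ be the unit vector along $\zeta_{h_1}\times\zeta_{h_2}$. For an edge with half-edges $h\in v$ and $\bar h\in w$, the *dihedral angle* $\theta_e$ is the angle of the rotation about $P_h$ which takes $n_v$ to $n_w$. In Section 2 we lift $\theta$ to a map $X\to\mathbb R^E/\Lambda$, for a lattice $\Lambda$, in such a way that $e^{ic\cdot\theta/2}$ is well defined. We attach three numbers to $x\in X$.

- The number of infinitesimal flexes is $f(x)=\dim\ker d_x\ell$.
- The *rigidity determinant* is
$$\Delta(x)=\prod_e\ell_e\cdot\lim_{s\to0}\big|s^{-f(x)}\det\nolimits_\nu(d\ell+s\,d\theta)\big|.$$
We shall see that $0<\Delta(x)<\infty$.
- Choose a representative of $\theta(x)$ with positive entries, and give the edge $e$ the length $\theta_e$. Consider the equation $-u''=s^2u$ on this metric graph, where $u$ is continuous and $\sum_{h\in v}\ell_h u_h'(v)=0$ at each vertex (outgoing derivatives). The *index* $m(x)$ is the number of eigenvalues $s^2\in(0,1)$, counted with multiplicity.

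With the same representative of $\theta(x)$, set
$$S(x)=\sum_eL_e\theta_e-\frac\pi4\big(N+5+f(x)+2m(x)\big).$$
Its class modulo $2\pi$ does not depend on the representative (Proposition 3.6).

**Theorem 1.1.** *Let $K\subset\mathcal C$ be a compact set of regular values of $\ell$. As $k\to\infty$, uniformly over admissible colorings with $L\in kK$,*
$$U(\Gamma,c)=\frac1{(8\pi)^{(N-1)/2}}\sum_{\ell(x)=L}\frac{\cos S(x)}{\sqrt{\Delta(x)}}+O\big(k^{-3(N-1)/2-1}\big).$$

Regularity is the first hypothesis of [CM], and the other two are not needed. By Sard's theorem it fails only on a closed semi-algebraic cone of dimension less than $3N$. In contrast, the three hypotheses together exclude every coloring of the triangular prism that has a configuration (Remark 4.1).

When $f=0$, the definition of $\Delta$ reads $\prod_e\ell_e\,d\ell_e=\pm\Delta\,\nu$. Equivalently, if $R$ is the rigidity matrix $\partial(\ell_e^2/2)/\partial p_i$, then
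$$\Delta^2=\det(RR^T)\Big/\det\Big(\sum_i(|p_i|^2\,\mathrm{Id}-p_ip_i^T)\Big).$$
This is homogeneous of degree $6(N-1)$. For planar graphs, $\Delta$ is a normalization of the "pure condition" of White and Whiteley [WW]. That such a Jacobian should govern the amplitude is Wigner's heuristic for the $6j$-symbol [W].

**Corollary 1.2.** *Let $x$ be a convex polytope with triangular faces, with half-edges ordered counterclockwise and exterior dihedral angles $\theta_e\in(0,\pi)$. Then $f=m=0$. In Theorem 1.1, $x$ and its mirror image together contribute*
$$\pm\frac{2}{(8\pi)^{(N-1)/2}\sqrt{\Delta(x)}}\cos\Big(\sum_eL_e\theta_e-\frac{(N+5)\pi}4\Big).$$

For the tetrahedron, $N=2$ and $\Delta=6\,\mathrm{Vol}$, which gives the Ponzano–Regge formula.

### 1.2 Flexible configurations and caustics

We call $\lambda\in\mathcal C$ *clean* if each component $B$ of $\ell^{-1}(\lambda)$ is a submanifold with $T_xB=\ker d_x\ell$ at every point. The metric $\sum d\theta_e^2$ then defines a volume $\mathrm{vol}_\theta$ on $B$.

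**Theorem 1.3.** *If $\lambda$ is clean and $L-k\lambda$ stays bounded, then*
$$U(\Gamma,c)=\frac1{(8\pi k^3)^{(N-1)/2}}\sum_B\Big(\frac k{2\pi}\Big)^{\dim B/2}\Big(\int_B\frac{\cos S}{\sqrt\Delta}\,d\mathrm{vol}_\theta+O(k^{-1})\Big).$$

The last two theorems assume nothing about the fibres of $\ell$. Put $Z_e=\ell_ee^{i\theta_e}$ and $\mathcal J=\det_\nu(dZ)$.

**Theorem 1.4.** *The function $\mathcal J$ vanishes nowhere. There are a constant $\kappa$ with $\kappa^4=1$ and a smooth function $\mathcal A$ on $X$, with $\mathcal A^2=\kappa\mathcal J$, having the following property. For every compact $K\subset\mathcal C$ there is a symbol $a(x,k)\sim\sum_{j\ge0}a_j(x)k^{-j}$, with fixed compact support in $X$ and $a_0=1$ near $\ell^{-1}(K)$, such that uniformly for $L\in kK$,*
$$U(\Gamma,c)=\frac1{(8\pi)^{(N-1)/2}}\int_X\prod_e\frac{Z_e^{c_e/2}e^{-\ell_e}}{L_e!}\;\mathcal A(x)\,a(x/k,k)\,\nu+O(k^{-\infty}).$$

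Here $L_e!$ is defined by the gamma function. The formula is a superposition of wave packets, in the manner of Herman and Kluk [HK], and its amplitude is finite on all caustics.

**Theorem 1.5.** *Let $\lambda\in\mathcal C$. If $\ell^{-1}(\lambda)$ is empty, then $U(\Gamma,c)=O(e^{-\epsilon k})$ for $L/k$ near $\lambda$, with $\epsilon>0$. Otherwise, let $f$ be the maximum of $f(x)$ on $\ell^{-1}(\lambda)$. Then:*

1. *$U(\Gamma,c)=O(k^{-3(N-1)/2+f/2})$ for $L/k$ near $\lambda$.*
2. *There is $\epsilon>0$ such that, for every large $k$, some admissible coloring with $L=k\lambda+O(k^{2/3})$ satisfies $|U(\Gamma,c)|\ge\epsilon\,k^{-3(N-1)/2+f/6}$.*

So the bound $O(k^{-3(N-1)/2})$ holds in a conic neighborhood of $\lambda$ if and only if $\lambda$ is a regular value. In this sense the hypothesis of Theorem 1.1 is optimal.

### 1.3 Some questions

- The volume conjecture of Garoufalidis and van der Veen, as stated in [Ab], says that $\limsup|U(\Gamma,2k)|^{1/k}=1$ for the constant coloring $2k$. By Theorem 1.5 it implies that $\Gamma$ has a flow of unit vectors in $\mathbb R^3$, as conjectured by Jain (see [HMM]). Conversely, such a flow gives the conjectured rate along some colorings $2k+O(k^{2/3})$. Can this shift be removed?
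- What happens when $L/k$ approaches the boundary of $\mathcal C$? Our results do not cover this case.
- What are the analogous formulas for spin networks with holonomies?

## 2. Spin networks and configurations

### 2.1 The unitary evaluation

Equip $\mathbb C^2$ with its Hermitian product, antilinear on the left, and with $\omega=\det$. Let $G=\mathrm{SU}(2)$ and $V_n=\mathrm{Sym}^n\mathbb C^2$. A coloring $c:E\to\mathbb N$ is *admissible* if at each vertex the three colors have even sum and satisfy the triangle inequalities.

At a vertex $v$ with colors $c_1,c_2,c_3$, let $\epsilon_v\in V_{c_1}\otimes V_{c_2}\otimes V_{c_3}$ be the unit invariant vector such that $\langle\epsilon_v,u_1^{c_1}\otimes u_2^{c_2}\otimes u_3^{c_3}\rangle$ is a positive multiple of
$$\omega(u_1,u_2)^{\frac{c_1+c_2-c_3}2}\,\omega(u_2,u_3)^{\frac{c_2+c_3-c_1}2}\,\omega(u_1,u_3)^{\frac{c_1+c_3-c_2}2}.$$
Orient the edges. We define $U(\Gamma,c)$ by contracting $\bigotimes_v\epsilon_v$ along each edge with the form $u^n\otimes u'^n\mapsto\omega(u,u')^n$. The result is real, and the choices affect only its sign. Its square is the number denoted by $[\Gamma,c]$ in [CM].

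### 2.2 Spinors and dihedral angles

Let $\sigma$ be the vector of Pauli matrices and $\pi(u)=\langle u,\sigma u\rangle$ the Hopf map. For $\xi\in\mathbb R^3$ we write $e^\xi$ for $\exp(-i\xi\cdot\sigma/2)$, which lifts the rotation with rotation vector $\xi$. The map $J(z,z')=(-\bar z',\bar z)$ commutes with $G$. It satisfies $\omega(u,u')=\langle Ju,u'\rangle$ and $\pi(Ju)=-\pi(u)$.

Given $\lambda\in\mathcal C$, set $u_h=(\cos\frac{\beta_h}2,\sin\frac{\beta_h}2)$. Here the angles $0=\beta_{h_1}<\beta_{h_2}<\pi<\beta_{h_3}<2\pi$ at $v$ are determined by $\sum_{h\in v}\lambda_h\pi(u_h)=0$. This reference triangle has normal $e_2=(0,1,0)$, and $\omega(u_{h_i},u_{h_j})>0$ for $i<j$.

Fix a vertex $v_0$ and let $M=\{g\in\mathrm{SO}(3)^V:g_{v_0}=1\}$, a manifold of dimension $6N-3$. Its volume $dy$ is the Haar volume which equals $\prod d\xi_v$ on the Lie algebra, so each factor has mass $8\pi^2$. For $(\lambda,g)\in\mathcal C\times M$, lift the $g_v$ to $G$. For $h\in v$ and an oriented edge $e=(h,\bar h)$, set
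$$s_h=g_vu_h,\qquad P_h=\pi(s_h),\qquad \mu_e=\lambda_e(P_h+P_{\bar h}),\qquad w_e=\omega(s_h,s_{\bar h}).$$
Then
$$|w_e|^2=1-|\mu_e|^2/4\lambda_e^2.\tag{1}$$
Each configuration has a unique representative whose triangle at $v_0$ is the reference one. This identifies $X$ with the subset $\{\mu=0\}$ of $\mathcal C\times M$.

**Lemma 2.1.** *The manifold $X$ is connected. The map $(\ell,\theta\bmod2\pi)$ is an injective immersion. On $X$, any real number $\theta_e$ with $w_e=e^{i\theta_e/2}$ represents the dihedral angle.*

*Proof.* Every edge lies on a cycle. Hence $\zeta\mapsto(\zeta_{h_1},\zeta_{h_2})$ is onto at each vertex, and flat triangles occur in codimension two. This gives connectedness.

The lengths determine the triangles, and the angles determine the relative position of adjacent triangles. Following a spanning tree therefore gives a smooth left inverse of $(\ell,\theta)$.

For a unit spinor $s=g(1,0)$ with $g\in G$, set $n(s)=ge_2$. The map $n$ is equivariant and equals $e_2$ on real spinors. So $n(s_h)=n(Js_h)=n_v$. On $X$ we have $s_{\bar h}=w_eJs_h=e^{\theta_eP_h}Js_h$. Applying $n$ proves the last claim. ∎

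Let $\Lambda\subset(2\pi\mathbb Z)^E$ be the lattice of all $\tau$ such that $c\cdot\tau\in4\pi\mathbb Z$ for every $c\in\mathbb Z^E$ with even sums at the vertices. Changing the lifts of the $g_v$, or the logarithms of the $w_e$, changes $\theta$ by an element of $\Lambda$. This defines the lift $\theta:X\to\mathbb R^E/\Lambda$ used in the introduction.

## 3. An integral formula and its analysis

### 3.1 Derivation of the integral formula

We use the coherent intertwiners of Livine and Speziale [LS], as in [DGH]. Define a positive definite quadratic form on $(\mathbb R^3)^V$ by
$$r(\xi)=\tfrac12\sum_v\sum_{h\in v}\lambda_h|P_h\times\xi_v|^2.$$
Its determinant depends only on $\lambda$.

**Proposition 3.1.** *For every $\lambda\in\mathcal C$ and every admissible $c$,*
$$U(\Gamma,c)\prod_v\mathcal N_v=(8\pi^2)^{1-2N}\int_M\prod_ew_e^{c_e}\,dy,\qquad \mathcal N_v^2=\int_G\prod_{h\in v}\langle u_h,gu_h\rangle^{c_h}dg,\tag{2}$$
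*where $\mathcal N_v>0$ and $dg$ has mass one. If $\lambda$ stays in a compact set and $L-k\lambda$ is bounded, then*
$$U(\Gamma,c)=\frac{A}{(8\pi k^3)^{(N-1)/2}}\Big(\frac k{2\pi}\Big)^{\frac{6N-3}2}\int_M\prod_ew_e^{c_e}\,dy,\qquad A=\det(r)^{1/4}+O(k^{-1}).\tag{3}$$
*When $L=k\lambda$, the factor $A$ has a full expansion in $1/k$ whose coefficients are smooth in $\lambda$.*

*Proof.* Averaging $\bigotimes_{h\in v}u_h^{c_h}$ over $G$ projects it orthogonally to $\mathcal N_v\epsilon_v$. The coefficient $\mathcal N_v$ is positive by the choice of $\epsilon_v$ and of the $u_h$. Contracting these averages gives $\int_{G^V}\prod w_e^{c_e}dg$. The integrand is invariant under a change of sign of any $g_v$ and under simultaneous left multiplication. This proves (2).

The integrand of $\mathcal N_v^2$ descends to SO(3), where it has modulus one only at the identity. Near that point,
$$2\sum_{h\in v}\lambda_h\log\langle u_h,e^\xi u_h\rangle=-\tfrac14\sum_{h\in v}\lambda_h|\pi(u_h)\times\xi|^2+O(|\xi|^3),$$
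since the closure of the triangle cancels the linear term. Stationary phase (Appendix A) gives
$$\prod_v\mathcal N_v^{2}=(8\pi^2)^{-2N}(2\pi/k)^{3N}\big(\det(r)^{-1/2}+O(k^{-1})\big),$$
with a full expansion when $L=k\lambda$. Formula (3) follows because $(2\pi)^{3/2}/8\pi^2=(8\pi)^{-1/2}$. ∎

### 3.2 The critical set

Near a point of $X$, choose lifts and logarithms and put $F=2\sum_e\lambda_e\log w_e$. Then
$$\prod_e w_e^{c_e}=e^{kF}\prod_e w_e^{2(L_e-k\lambda_e)-1}.$$
The properties of $F$ will be shared by a second function in Subsection 4.3, so we give them a name.

**Definition 3.2.** Let $M'$ be a manifold with a volume $dy$, and let $X$ be embedded in $\mathcal C\times M'$ with first component $\ell$. A function $\Psi(\lambda,y)$ on an open subset of $\mathcal C\times M'$ is a *phase* if:

- (a) $\operatorname{Re}\Psi\le0$, with equality exactly on $X$;
- (b) on $X$ we have $\Psi=i\ell\cdot\theta$, $\partial_\lambda\Psi=i\theta$ and $\partial_y\Psi=0$, for a local real lift of $\theta$;
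- (c) for $x\in X$, the determinant $D_\Psi(x)$ of the map
$$d(\partial_y\Psi):\ \big(T_x(\mathcal C\times M')/T_xX\big)\otimes\mathbb C\to T^*_yM'\otimes\mathbb C,$$
computed with the volumes $d\lambda\,dy/\nu$ and $dy$, is nonzero.

**Proposition 3.3.** *The function $F$ is a phase. Moreover,*
$$D_F=\varsigma\,\det(r)^{1/2}\prod_e\ell_ee^{-i\theta_e},\qquad\varsigma^4=1.$$

*Proof.* Property (a) follows from (1), and $F=i\ell\cdot\theta$ on $X$ by Lemma 2.1.

*First variation.* We let all the $g_v$ vary, including $g_{v_0}$. Set $b_h=n_v+iP_h\times n_v$, with $n_v=g_ve_2$. The orthogonal projector of $\mathbb C^3$ onto $\mathbb Cb_h$ is
$$\Pi_h\eta=\tfrac12(\bar b_h\cdot\eta)\,b_h=\tfrac12\big(\eta-(P_h\cdot\eta)P_h+iP_h\times\eta\big).$$
On $X$ we have $b_{\bar h}=e^{i\theta_e}\bar b_h$. So $\Pi_h$ and $\Pi_{\bar h}$ are complementary projectors of $P_h^\perp\otimes\mathbb C$.

For unit spinors $u,u'$ with Hopf images $p,p'$, the multiplication rules of the Pauli matrices give
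$$\frac{\langle u,\sigma u'\rangle}{\langle u,u'\rangle}=\frac{p+p'+i\,p'\times p}{1+p\cdot p'}.$$
Apply this to $u=Js_{\bar h}$ and $u'=s_h$, so that $p'=P_h$ and $p=P_h-\mu_e/\lambda_e$. Since $P_h\cdot\mu_e=O(|\mu_e|^2)$, the gradient of $2\lambda_e\log w_e$ under $s_h\mapsto e^\xi s_h$ is
$$-i\lambda_eP_h+i\,\Pi_h\mu_e+O(|\mu_e|^2).\tag{4}$$
Summing over $h\in v$ and using the closure of the triangle, we get
$$\nabla F=iT\mu+O(|\mu|^2),\qquad (T\mu)_v=\sum_{h\in v}\Pi_h\mu_h.\tag{5}$$
Thus $\partial_yF=0$ on $X$. A change of $\lambda$ rotates each $s_h$ about $n_v$, which is orthogonal to $P_h$. By (4), this does not change $w_e$ to first order on $X$. Hence $\partial_\lambda F=i\theta$ there, which proves (b).

*Volumes.* Let $\mathcal Z$ be the space of all $(\zeta_h)\in(\mathbb R^3)^H$ with $\sum_{h\in v}\zeta_h=0$ at each vertex. We give it the measure $\prod_vd\zeta_{h_1}d\zeta_{h_2}$ and put $\mu_e=\zeta_h+\zeta_{\bar h}$. The sequence
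$$0\to\mathcal H\to\mathcal Z\xrightarrow{\ \mu\ }(\mathbb R^3)^E\xrightarrow{\ \mathrm{sum}\ }\mathbb R^3\to0$$
is obtained by tensoring an exact sequence of lattices with $\mathbb R^3$. It is therefore exact and compatible with the Lebesgue measures.

In terms of side lengths and rotations, the measure on $\mathcal Z$ is $\prod_h\ell_h\,d\ell_h\prod_vd\xi_v$. At a point of $\mathcal H$ we have $P_h\cdot d\mu_e=d\ell_h-d\ell_{\bar h}$. So the tangent vectors with $d\ell_h=d\ell_{\bar h}$ are exactly those which $d\mu$ maps into $\mathcal W=\bigoplus_eP_e^\perp$.

Now restrict to these vectors and divide by the global rotations. We find that $d\mu$ identifies
$$T_x(\mathcal C\times M)/T_xX\quad\text{with}\quad\mathcal W_0=\ker(\mathrm{sum}:\mathcal W\to\mathbb R^3).$$
It carries the volume $\prod_e\ell_e^2\cdot d\lambda\,dy/\nu$ to the quotient of the Euclidean volume of $\mathcal W$ by that of $\mathbb R^3$.

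The map $T:\mathcal W\otimes\mathbb C\to(\mathbb C^3)^V$ satisfies $\sum_v(T\mu)_v=\sum_e\mu_e$. Its determinant is therefore equal to that of its restriction between the kernels of the two sum maps. Forgetting the $v_0$-component identifies the second kernel with $T^*M\otimes\mathbb C$ and preserves volumes. By (5),
$$D_F=\pm i^{6N-3}\det T\,\prod_e\ell_e^2.$$

*The determinant of $T$.* Let $\ell$ act diagonally on $\mathcal W$. Since $\Pi_h\Pi_{\bar h}=0$, the matrix $T\ell T^*$ is block diagonal, with blocks $\sum_{h\in v}\ell_h\Pi_h$. The imaginary parts cancel by closure, so this is the matrix of $r$. Hence $|\det T|=\det(r)^{1/2}/\prod_e\ell_e$.

In the basis $(b_h)$ of $\mathcal W\otimes\mathbb C$, the map $T$ is block diagonal with blocks $(b_{h_1},b_{h_2},b_{h_3})$. In a frame containing $n_v$, such a block has one real row and two imaginary rows, so its determinant is real. Finally, $b_h\wedge b_{\bar h}=-2ie^{i\theta_e}\,n_v\wedge(P_h\times n_v)$. Thus $\det T\in i^{3N}e^{-i\sum\theta_e}\,\mathbb R$, and the formula for $D_F$ follows. ∎

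Differentiating $F=i\ell\cdot\theta$ along $X$ and using (b) gives the Schläfli identity
$$\sum_e\ell_e\,d\theta_e=0.\tag{6}$$

**Lemma 3.4.** *For any positive numbers $\rho_e$, the forms $d\ell_e+i\rho_e\,d\theta_e$ are a basis of $T_x^*X\otimes\mathbb C$. In particular $\mathcal J\ne0$, and $\det_\nu(d\theta-t\,d\ell)$ is a nonzero polynomial in $t$.*

*Proof.* By (6), $\sum d\ell_e\wedge d\theta_e=0$. Suppose that all the forms vanish on a complex vector $\eta$. Evaluating this 2-form on $(\eta,\bar\eta)$ gives $\sum\rho_e|d\theta_e(\eta)|^2=0$. So $d\theta(\eta)=d\ell(\eta)=0$, and $\eta=0$ by Lemma 2.1. ∎

### 3.3 The second variation

For a phase $\Psi$ and $t\in\mathbb C$, let $H_{\Psi,t}$ be the Hessian of $\Psi-it|\lambda|^2/2$ in the variables $(\lambda,y)$ at $x\in X$. It is the differential of $(\partial_\lambda\Psi-it\lambda,\ \partial_y\Psi)$. By (b), it maps $\eta\in T_xX$ to $(i\,d\theta(\eta)-it\,d\ell(\eta),\,0)$. It is thus block triangular, and
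$$\det H_{\Psi,t}=\pm i^{3N}D_\Psi\det\nolimits_\nu(d\theta-t\,d\ell).\tag{7}$$

Let $q=-\partial_y^2F$ at $x$. By (c), its kernel is the complexification of $\mathcal K=\ker d_x\ell$. On $\mathcal K$ the map $d\theta$ is injective, so it defines a volume $\mathrm{vol}_\theta$. We write $\det'q$ for the determinant of $q$ on $T_yM/\mathcal K$ with respect to $dy/\mathrm{vol}_\theta$.

**Proposition 3.5.** *The limit defining $\Delta(x)$ exists and is positive. Moreover, $|\det'q|=\det(r)^{1/2}\Delta(x)$.*

*Proof.* Let $t\to+\infty$. Taking a Schur complement, we have
$$|\det H_{F,t}|\sim t^{3N}\,\Big|\det\Big(F_{yy}+\frac1{it}F_{y\lambda}F_{\lambda y}+O(t^{-2})\Big)\Big|.$$
By (b), $F_{\lambda y}=i\,d\theta$ on $\mathcal K$. Choose a basis of $T_yM$ which begins with a basis of $\mathcal K$ orthonormal for $\sum d\theta_e^2$. The $\mathcal K$-block of the last matrix is then $-\mathrm{Id}/(it)+O(t^{-2})$, and the off-diagonal blocks are $O(t^{-1})$. Hence $|\det H_{F,t}|\sim t^{3N-f}|\det'q|$. Compare this with (7) and Proposition 3.3, putting $s=-1/t$. ∎

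### 3.4 The index

It remains to find the argument of $(\det'q)^{-1/2}$. We shall recognize $q$ in the scattering description of a metric graph. The counting argument below is that of Kottos and Smilansky [KoS].

**Proposition 3.6.** *For any positive real numbers $\theta_e$ representing the dihedral angles modulo $2\pi$, the argument of $(\det'q)^{-1/2}$ is*
$$\phi=\frac12\sum_e\theta_e-\frac\pi4\,(N+5+f+2m).$$
*The eigenvalue $1$ of the metric graph has multiplicity $3+f$.*

*Proof.* We regard $q$ as a form on $(\mathbb R^3)^V$. Its kernel then has dimension $3+f$, because it includes the global rotations. When $\lambda$ is fixed, $d\mu_e=\ell_e(\xi_v-\xi_w)\times P_h$ for $h\in v$ and $\bar h\in w$. Put $z_h=b_h\cdot\xi_v$. From (5), together with $\Pi_h(\eta\times P_h)=i\Pi_h\eta$ and $\bar b_h=e^{-i\theta_h}b_{\bar h}$, we get
$$q(\xi',\xi)=\tfrac12\sum_h\ell_h\,z'_h\big(\bar z_h-e^{-i\theta_h}z_{\bar h}\big).\tag{8}$$

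Give $\mathbb C^H$ the Hermitian product with weights $\ell_h$. Let $\iota$ exchange $h$ and $\bar h$. Let $\varrho$ be the orthogonal reflection whose fixed vectors are those that are constant at each vertex. Consider the unitary operators
$$\mathcal S(s)=\varrho\,\iota\,e^{-is\theta}.$$
At each vertex, $\operatorname{Re}z_h$ is constant and $\sum_{h\in v}\ell_h\operatorname{Im}z_h=0$. So the injective map $\xi\mapsto z$ identifies $(\mathbb R^3)^V$ with the real form $\{\bar z=\varrho z\}$ of $\mathbb C^H$. Formula (8) becomes
$$q(\xi',\xi)=\tfrac12\big\langle z',(1-\mathcal S(1))z\big\rangle.$$

In an orthonormal basis of this real form, $\mathcal S(1)$ is unitary and symmetric. Its real and imaginary parts commute, so it is diagonalized by a real change of basis. An eigenvalue $e^{-i\alpha}$ with $0<\alpha<2\pi$ contributes to $\det'q$ a positive multiple of
$$1-e^{-i\alpha}=2\sin(\alpha/2)\,e^{i(\pi-\alpha)/2}.$$
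Let $\psi$ be the $2\pi$-periodic function with $\psi(0)=0$ and $\psi(\alpha)=\alpha-\pi$ on $(0,2\pi)$. Write the eigenvalues of $\mathcal S(s)$ as $e^{-i\alpha_j(s)}$ and put $\Sigma(s)=\sum_j\psi(\alpha_j(s))$. The argument we want is $\Sigma(1)/4$.

For $s>0$, write a solution of $-u''=s^2u$ as $A_he^{-is\rho}+B_he^{is\rho}$, where $\rho$ is the distance from the vertex along $h$. The two expressions on an edge agree exactly when $B=\iota e^{-is\theta}A$. The vertex conditions are equivalent to $A=\varrho B$. Hence $\ker(1-\mathcal S(s))$ is isomorphic to the eigenspace of $s^2$. For $s=1$ this gives the last assertion.

For $s=0$ the kernel is $\{\varrho z=\iota z\}$, which is stable under $\iota$. Its even part consists of the constants. Its odd part consists of the $z$ for which $(\ell_hz_h)$ is a cycle. Its dimension is therefore $1+(N+1)$.

The $\alpha_j$ can be chosen analytic in $s$. If $z_j$ is a corresponding unit eigenvector, then $\alpha_j'=\langle z_j,\theta z_j\rangle>0$, and $\sum_j\alpha_j'=2\sum_e\theta_e$. We have $\Sigma(0)=0$, because $\mathcal S(0)$ is real and $\psi$ is odd. Each time some $\alpha_j$ meets $2\pi\mathbb Z$, the function $\Sigma$ drops by $2\pi$ if $0<s<1$, and by $\pi$ if $s$ is an endpoint. Therefore
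$$\Sigma(1)=2\sum_e\theta_e-\pi(N+2)-2\pi m-\pi(3+f)=4\phi.\qquad∎$$

In particular $S=\frac12c\cdot\theta+\phi$ is well defined modulo $2\pi$.

## 4. Asymptotics of the evaluations

### 4.1 Applying the stationary phase method

*Proof of Theorem 1.3.* We use (3). By (1), the complement of a neighborhood of $\ell^{-1}(\lambda)$ in $M$ makes an exponentially small contribution. Each component $B$ is critical for $F$. Its normal Hessian is non-degenerate, because $\ker q$ is the complexification of $T_xB$.

Stationary phase in the normal directions shows that $B$ contributes to $(8\pi k^3)^{(N-1)/2}U$ the quantity
$$\Big(\frac k{2\pi}\Big)^{\dim B/2}\Big(\int_Be^{ic\cdot\theta/2}\det(r)^{1/4}(\det{}'q)^{-1/2}\,d\mathrm{vol}_\theta+O(k^{-1})\Big).$$
By Propositions 3.5 and 3.6 the integrand equals $e^{iS}/\sqrt\Delta$. Since $U$ is real, we may take real parts. ∎

*Proof of Theorem 1.1.* Make the same computation with $\lambda=L/k$. Since $\ell$ is proper, it is a finite covering over a neighborhood of each point of $K$. The critical points are therefore non-degenerate and depend smoothly on $\lambda$, and the estimates are uniform. Finally, rescaling a configuration by $k$ leaves $\theta$ and $m$ unchanged and multiplies $\Delta$ by $k^{3(N-1)}$. ∎

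**Remark 4.1.** A configuration of the triangular prism consists of two tetrahedra with a common face. If it is infinitesimally rigid, neither tetrahedron is flat. Reflecting one apex in the common face then gives a different configuration, in which the three triangles at the other apex have not moved. The phase function of [CM] equals $\pm1$ on the edges between those triangles, which violates the second hypothesis of that paper.

### 4.2 Convex polyhedra

The metric graph of a convex polytope is the 1-skeleton of its normal fan on the sphere. It appears in this form in the work of Shenfeld and van Handel [SH]. We use the following consequence of Minkowski's inequality, proved in [I, Theorem 2.4].

*For a convex 3-polytope, minus the Hessian of the volume with respect to the support numbers has exactly one negative eigenvalue and has corank 3.* Its off-diagonal entries are $-\ell_e/\sin\theta_e$ for adjacent faces and zero otherwise. Its diagonal entries are $\sum_{h\in v}\ell_h\cot\theta_h$.

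*Proof of Corollary 1.2.* On continuous functions of class $H^1$, the form $\sum_e\ell_e\int_e(u'^2-u^2)$ has index $1+m$, the extra unit coming from the constants. Its nullity is $3+f$.

Since $\theta_e<\pi$, the form is positive definite on the functions which vanish at the vertices. The complementary orthogonal space consists of the functions which solve $u''+u=0$ on each edge. There the form equals
$$\sum_{e=vw}\ell_e\,\frac{(u_v^2+u_w^2)\cos\theta_e-2u_vu_w}{\sin\theta_e},$$
which is given by the matrix above. So $m=f=0$.

The angles in $(0,\pi)$ differ from our lift by some $\tau\in(2\pi\mathbb Z)^E$. By Proposition 3.6, using them in $S$ multiplies $e^{iS}$ by the sign $e^{ic\cdot\tau/2}$. The involution $g\mapsto\bar g$ of $M$ conjugates every $w_e$ and sends $x$ to its mirror image. The two configurations thus have the same $\Delta$ and the same $\cos S$. ∎

For the tetrahedron, fix one face and let $p$ be the fourth vertex. Then $\nu=\ell_1\ell_2\ell_3\,d\ell_1d\ell_2d\ell_3\,dp$. The gradients in $p$ of $\ell_4^2/2$, $\ell_5^2/2$, $\ell_6^2/2$ are the three edge vectors at $p$. This gives $\Delta=6\,\mathrm{Vol}$, as claimed in the introduction.

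### 4.3 The uniform expansion

The proof of Theorem 1.4 compares $F$ with an explicit phase. It is an instance of the equivalence of complex phase functions of Melin and Sjöstrand [MS], which we carry out directly.

Embed $X$ in $\mathcal C\times X$ as the graph of $\ell$, and set
$$\Phi(\lambda,x)=\sum_e\Big(\lambda_e\log\frac{\ell_e}{\lambda_e}+\lambda_e-\ell_e+i\lambda_e\theta_e\Big).$$
Its real part is at most zero and vanishes only when $\lambda=\ell$. We have $\partial_{\lambda_e}\Phi=\log(\ell_e/\lambda_e)+i\theta_e$. By (6), we also have $d_x\Phi=\sum_e(\lambda_e-\ell_e)\,d\log Z_e$. So $\Phi$ is a phase, with $D_\Phi=\pm\mathcal J/\prod_eZ_e$.

If $\operatorname{Im}t\le0$, the matrices $-H_{F,t}$ and $-H_{\Phi,t}$ have non-negative real part. By (7) and Lemma 3.4, they are invertible except for finitely many $t$. The ratio
$$\gamma(x)=\det(-H_{F,t})^{-1/2}\big/\det(-H_{\Phi,t})^{-1/2}$$
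is continuous in $t$, and its square is $\pm D_\Phi/D_F$. Hence it does not depend on $t$. It does not depend on the branches either, since changing them adds functions linear in $\lambda$. Taking $t=-i$ shows that $\gamma$ is smooth on $X$. Define
$$\mathcal A=\gamma\,\det(r)^{1/4}\prod_e\ell_e.$$
By Proposition 3.3, $\mathcal A^2/\mathcal J$ is a fourth root of unity. It is constant because $X$ is connected. In particular, $\mathcal A$ is homogeneous of degree $-3/2$.

For a phase $\Psi$ on $\mathcal C\times M'$ and a compactly supported symbol $b$, write
$$I_\Psi[b](\lambda)=(k/2\pi)^{\dim M'/2}\int_{M'}e^{k\Psi}\,b\,dy.$$

**Lemma 4.2.** *Every $x_0\in X$ has a neighborhood $O$ in $\mathcal C\times M$ with the following property. Let $b$ be a symbol compactly supported in $O$. Let $b'(\lambda,x,k)$ be a symbol on $\mathcal C\times(O\cap X)$, compactly supported in $\lambda$, whose leading term does not vanish on $X\cap\operatorname{supp}b$. Then there is a symbol $a(x,k)$ supported in $X\cap\operatorname{supp}b$ such that*
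$$I_F[b]=I_\Phi[b'a]+O(k^{-\infty})\quad\text{uniformly in }\lambda,\qquad a_0b'_0=\gamma\,b_0\ \text{ on }X.$$
*Here $F$ and $\Phi$ are defined with the same lift of $\theta$.*

*Proof.* By Lemma 3.4 we can choose a real $t$ and a neighborhood $O$ such that $\eta=\theta-t\ell$ is a diffeomorphism from $O\cap X$ onto an open set. For either phase, consider
$$\widehat I(\eta)=(k/2\pi)^{3N/2}\int I_\Psi[b](\lambda)\,e^{-ik(\eta\cdot\lambda+t|\lambda|^2/2)}\,d\lambda.$$
This is an integral over $(\lambda,y)$. By (a) and (b), its exponent has a critical point with zero real part only at the point $x\in X$ with $\eta(x)=\eta$. That point is non-degenerate by (7). So, locally uniformly in $x$,
$$\widehat I(\eta(x))\sim e^{ikt|\ell(x)|^2/2}\det(-H_{\Psi,t})^{-1/2}\sum_jk^{-j}\Big(b_j+\sum_{i=1}^j\mathcal L_ib_{j-i}\Big)(x),$$
where the $\mathcal L_i$ are differential operators. Away from $\eta(X\cap\operatorname{supp}b)$, the transform is $O\big((k(1+|\eta|))^{-\infty}\big)$. For large $\eta$ this follows by integrating by parts in $\lambda$.

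The exponential factor is the same for $F$ and $\Phi$. Equating the two expansions, with amplitudes $b$ and $b'a$, determines $a_0,a_1,\dots$ in turn. All are supported in $X\cap\operatorname{supp}b$, and $a_0b_0'=\gamma b_0$. Let $a$ be a Borel sum of this series. The two transforms then differ by $O(k^{-\infty})$ in $L^1(d\eta)$, and Fourier inversion concludes the proof. ∎

*Proof of Theorem 1.4.* Put $\lambda=L/k$. Choose $\chi\in C_c^\infty(\mathcal C)$ equal to $1$ near $K$. Choose finitely many cutoffs $\rho_j$, supported in neighborhoods given by Lemma 4.2, whose sum is $1$ near $\ell^{-1}(\operatorname{supp}\chi)$. By (1) and (3),
$$(8\pi k^3)^{(N-1)/2}\,U(\Gamma,c)=\sum_jI_F\Big[\chi\rho_jA\prod_ew_e^{-1}\Big](\lambda)+O(k^{-\infty}).$$

Now make the substitution $x\mapsto kx$ in the integral of the theorem. The volume $\nu$ has degree $3N+3$, and $\mathcal A$ has degree $-3/2$. By Stirling's expansion, wherever a lift of $\theta$ is chosen, the integral becomes
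$$k^{-3(N-1)/2}\,I_\Phi[b'a](\lambda)+O(k^{-\infty}),$$
for a symbol $b'$ with leading term $b'_0=\mathcal A\prod_e(\lambda_eZ_e)^{-1/2}$. We may multiply $b'$ by a cutoff in $\lambda$ equal to $1$ near $\operatorname{supp}\chi$.

On $X$ we have $b_0'=\gamma\det(r)^{1/4}\prod_ew_e^{-1}$. Lemma 4.2, applied to the $j$-th term, therefore gives a symbol with leading term $\chi\rho_j|_X$. The sum of these symbols has leading term $\chi\circ\ell$ and proves the theorem. ∎

### 4.4 Upper and lower bounds

*Proof of Theorem 1.5.* By (1), the integrand of (3) is bounded by $e^{-\epsilon k|\mu|^2}$. If the fibre is empty, $|\mu|$ is bounded below on $M$ for all nearby lengths. This gives exponential decay.

Otherwise, $d_y\mu$ has rank $6N-3-f(x)$ at a point $x$ of the fibre. So $6N-3-f$ components of $\mu$ are part of a local coordinate system on $M$, also for nearby lengths. The integral in (3) is thus $O(k^{-(6N-3-f)/2})$, which proves the first bound.

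For the second bound, choose $x_0$ in the fibre with $f(x_0)=f$. We keep the reference triangles fixed at $\lambda$. Put
$$W_e=w_e^2/w_e(x_0)^2,\qquad j_e=\lfloor k\lambda_e\rfloor,\qquad n=\lfloor Rk^{2/3}\rfloor,$$
where the constant $R$ will be chosen later. Consider
$$\mathcal I_k=\int_M\prod_eW_e^{\,j_e-n}\Big(\frac{1+W_e}2\Big)^{2n}dy.$$
This is a convex combination of the integrals $\int_M\prod W_e^{j'_e}dy$ with $|j'_e-j_e|\le n$. The colorings $2j'$ are admissible for large $k$. Bounding the integrand of $\mathcal N_v^2$ by its modulus gives $\mathcal N_v=O(k^{-3/4})$ for all of them. By (2),
$$|\mathcal I_k|\le Ck^{-3N/2}\max_{j'}|U(\Gamma,2j')|.\tag{9}$$

We now find the order of $\mathcal I_k$. Since $|W_e|\le1$, we have $|(1+W_e)/2|^2\le1-|1-W_e|^2/4$. The integrand is therefore bounded by
$$\exp\Big(-\epsilon k|\mu|^2-\frac n4\sum_e|1-W_e|^2\Big).$$
By Lemma 2.1, $x_0$ is the only point at which all the $W_e$ equal $1$. The complement of any neighborhood of $x_0$ thus contributes $O(e^{-\epsilon n})$.

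Choose coordinates $(y',y'')\in\mathbb R^{6N-3-f}\times\mathbb R^f$ centered at $x_0$, where $y'$ consists of components of $\mu$. The $y''$-directions at $x_0$ span $\mathcal K$. On $\mathcal K$ the differential $dW=i\,d\theta$ is injective. Hence, near $x_0$ and for large $k$, the integrand is bounded by $\exp(-\epsilon k|y'|^2-\epsilon n|y''|^2)$, with a smaller $\epsilon$. It equals
$$e^{k(F-F(x_0))}\prod_eW_e^{\,j_e-k\lambda_e}\cosh^{2n}\!\big(\tfrac12\log W_e\big).$$

Rescale $y'$ by $k^{-1/2}$ and $y''$ by $n^{-1/2}$. The Hessian $q$ involves only $y'$, and its real part is positive definite in $y'$ by (1). Let $F_3$ be the cubic part of $F(0,y'')$. It is purely imaginary, because it is odd and $\operatorname{Re}F\le0$. The other terms of order at least three in $kF$ tend to zero after rescaling. By dominated convergence, $k^{(6N-3-f)/2}n^{f/2}\,\mathcal I_k$ tends to a positive multiple of
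$$\int e^{-q(y')/2}\,dy'\ \cdot\int e^{R^{-3/2}F_3(y'')-|d\theta(y'')|^2/4}\,dy''.$$
The first factor is a nonzero Gaussian integral. The second tends to a positive Gaussian integral as $R\to\infty$, so it is nonzero once $R$ is large. For such an $R$,
$$|\mathcal I_k|\ge\epsilon\,k^{-(6N-3-f)/2-f/3}.$$
Together with (9), this gives $\max_{j'}|U(\Gamma,2j')|\ge\epsilon'k^{-3(N-1)/2+f/6}$. ∎

## Appendix A. Gaussian integrals and stationary phase

On invertible complex symmetric matrices with non-negative real part, $\det^{-1/2}$ denotes the continuous branch which is positive on real positive matrices. Its argument is unchanged by a real change of basis. For a diagonal matrix it is the product of the principal values.

A *symbol* is a smooth function $b(y,k)$ with an expansion $\sum_{j\ge0}b_j(y)k^{-j}$, valid locally uniformly together with all derivatives. We use the following form of [H, Theorems 7.7.1 and 7.7.5].

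Let $\Psi$ be a smooth function of $y\in\mathbb R^n$ with $\operatorname{Re}\Psi\le0$, and let $b$ be a symbol with fixed compact support. If the support contains no point where $\operatorname{Re}\Psi=0$ and $d\Psi=0$, then $\int e^{k\Psi}b\,dy=O(k^{-\infty})$. If there is exactly one such point $y_0$, and $\Psi''(y_0)$ is invertible, then
$$\Big(\frac k{2\pi}\Big)^{n/2}\int e^{k\Psi}b\,dy\sim e^{k\Psi(y_0)}\det(-\Psi''(y_0))^{-1/2}\sum_jk^{-j}\Big(b_j+\sum_{i=1}^j\mathcal L_ib_{j-i}\Big)(y_0).$$
The $\mathcal L_i$ are differential operators which depend smoothly on a finite jet of $\Psi$ at $y_0$. The estimates are uniform in compact smooth families. For a manifold of such critical points with non-degenerate normal Hessian, one applies the formula on the normal slices and integrates along the manifold.

## References

[Ab] A. Abdesselam, *On the volume conjecture for classical spin networks*, arXiv:0904.1734.

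[Ch] L. Charles, *On the quantization of polygon spaces*, arXiv:0806.1585.

[CM] F. Costantino, J. Marché, *Generating series and asymptotics of classical spin networks*, J. Eur. Math. Soc. 17 (2015), 2417–2452. We follow the statements of arXiv:1103.5644.

[DGH] R. Dowdall, H. Gomes, F. Hellmann, *Asymptotic analysis of the Ponzano–Regge model for handlebodies*, arXiv:0909.2027.

[GV] S. Garoufalidis, R. van der Veen, *Asymptotics of classical spin networks*, with an appendix by D. Zagier, Geom. Topol. 17 (2013), 1–37.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HK] M. Herman, E. Kluk, *A semiclassical justification for the use of non-spreading wavepackets in dynamics calculations*, Chem. Phys. 91 (1984).

[HL] H. Haggard, R. Littlejohn, *Asymptotics of the Wigner 9j symbol*, arXiv:0912.5384.

[HMM] H. Houdrouge, B. Miraftab, P. Morin, *2-dimensional unit vector flows*, arXiv:2602.21526.

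[I] I. Izmestiev, *The Colin de Verdière number and graphs of polytopes*, Israel J. Math. 178 (2010); arXiv:0704.0349.

[KoS] T. Kottos, U. Smilansky, *Periodic orbit theory and spectral statistics for quantum graphs*, Ann. Physics 274 (1999).

[KS] W. Kamiński, S. Steinhaus, *Coherent states, 6j symbols and properties of the next to leading order asymptotic expansions*, arXiv:1307.5432.

[LS] E. Livine, S. Speziale, *New spinfoam vertex for quantum gravity*, Phys. Rev. D 76 (2007).

[LY] R. Littlejohn, L. Yu, *Uniform semiclassical approximation for the Wigner 6j symbol in terms of rotation matrices*, arXiv:0905.4240.

[MS] A. Melin, J. Sjöstrand, *Fourier integral operators with complex-valued phase functions*, Lecture Notes in Math. 459 (1975).

[PR] G. Ponzano, T. Regge, *Semiclassical limit of Racah coefficients*, in Spectroscopic and Group Theoretical Methods in Physics, North-Holland, 1968.

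[R] J. Roberts, *Classical 6j-symbols and the tetrahedron*, Geom. Topol. 3 (1999).

[SH] Y. Shenfeld, R. van Handel, *The extremals of Minkowski's quadratic inequality*, Duke Math. J. 171 (2022).

[W] E. Wigner, *Group Theory and its Application to the Quantum Mechanics of Atomic Spectra*, Academic Press, 1959.

[WW] N. White, W. Whiteley, *The algebraic geometry of stresses in frameworks*, SIAM J. Algebraic Discrete Methods 4 (1983).
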